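\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hh{\mathbb{H}}
\newcommand\Oh{\mathcal{O}}
\newcommand\Tt{\mathcal{T}}
\newcommand\D{\partial}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\supp{supp}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\title[Resonance free strips and the Lindel\"of hypothesis]
{Resonance free strips for surfaces with cusps\\ and the Lindel\"of hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

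\begin{abstract}
We prove that resonance free strips for infinite area hyperbolic surfaces with cusps control the growth of the Riemann zeta function. If all such surfaces with limit set of dimension near $1/2$ have an essential spectral gap of size $\beta$, then $\zeta(1/2+it)=\Oh(t^{1/4-\beta+\eps})$, and the same holds for every Dirichlet $L$-function. In particular the Jakobson--Naud conjecture on the size of the gap, extended to surfaces with cusps, implies the Lindel\"of hypothesis.
\end{abstract}

\maketitle

\addtocounter{section}{1}

How far resonances stay from the real axis at high energy depends on the trapped geodesics. For a hyperbolic surface of infinite area, the answer is expected to depend only on the Hausdorff dimension $\delta$ of the limit set. We show that, once cusps are allowed, this question contains the subconvexity problem for the Riemann zeta function, with no loss in the exponent.

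\medskip
\noindent\textbf{Example.} Let $m$ be a positive multiple of $6$, and take $m$ copies of the parabolic cylinder $\langle z\mapsto z+1\rangle\backslash\Hh^2$. From the $p$th copy remove two small half discs, centered at $0$ and at $x_p$, and glue the copies in cyclic order along the resulting arcs. This gives a hyperbolic surface of genus zero with $m$ cusps and two funnels. Put $x_p=1/2$ when $3$ divides $p$, and let the radii and the other $x_p$ vary. We obtain a family $X_\tau$ parametrized by an open box $\Tt$; see \S\ref{s:surfaces}. We have $\delta>1/2$, and $\delta\to1/2$ as the radii tend to $0$.
\medskip

Let $X$ be a geometrically finite hyperbolic surface of infinite area, with Laplacian $\Delta\ge0$. The resolvent $(\Delta-1/4-\sigma^2)^{-1}\colon C_0^\infty(X)\to C^\infty(X)$ continues meromorphically from $\{\im\sigma>0\}$ to $\C$ \cite{gz1}, and its poles are the \emph{resonances}. The \emph{essential spectral gap} is
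\[
\beta(X)=\sup\{\beta\colon X\text{ has only finitely many resonances with }\im\sigma>-\beta\}.
\]
On the arithmetic side, let
\begin{equation}\label{e:mu}
\mu=\inf\{a\ge 0\colon \zeta(1/2+it)=\Oh(t^a)\text{ as }t\to+\infty\}.
\end{equation}
The convexity bound is $\mu\le1/4$, Bourgain \cite{bou} proved $\mu\le13/84$, and the Lindel\"of hypothesis is $\mu=0$.

\begin{thm}
For all $\tau$ in a residual subset of $\Tt$,
\begin{equation}\label{e:main}
\beta(X_\tau)\le\frac14-\mu+\frac9m.
\end{equation}
\end{thm}

Up to an error which vanishes as $m\to\infty$, the gap is thus at most the saving over the convexity bound. Other choices of the fixed $x_p$ give the same result for Dirichlet $L$-functions.

\begin{cor}
Let $\delta_0>1/2$. Suppose that $\beta(X)\ge\beta_0$ for every geometrically finite hyperbolic surface $X$ of infinite area with $1/2<\delta<\delta_0$. Then, for every $\eps>0$ and every Dirichlet character $\chi$,
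\[
|\zeta(1/2+it)|+|L(1/2+it,\chi)|=\Oh(|t|^{1/4-\beta_0+\eps}),\qquad |t|\to\infty.
\]
\end{cor}

For example, any $\beta_0>2/21$ would improve on Bourgain's bound.

For surfaces without cusps the gap has a long history. The bound $\beta(X)\ge1/2-\delta$ follows from the work of Patterson and Sullivan (see \cite[Chapter 14]{b}), and Naud \cite{n} showed that it is strict when $0<\delta\le1/2$. Using the fractal uncertainty principle of Dyatlov--Zahl \cite{dz}, Bourgain--Dyatlov \cite{bd} proved that $\beta(X)>0$ for all $\delta<1$. Recently Cohen--Dyatlov \cite{cd} obtained an explicit gap depending only on $\delta$ for $\delta$ near $1/2$, equal to $1/40$ at $\delta=1/2$. By the Corollary, a theorem of this last kind for surfaces with cusps necessarily contains a subconvexity bound.

Less is known when there are cusps. Datchev \cite{d} proved that there are arbitrarily wide resonance free strips for a class of nontrapping manifolds with a cusp and a funnel. He also showed that the cusp makes the continued resolvent grow by a factor $|\sigma|^{2|\im\sigma|}$, and he proposed his results as a step towards geometrically finite quotients. For those, Li--Pan \cite{lp} obtained a resonance free strip below the first resonance, and Naud--Pohl--Soares \cite{nps} announced fractal Weyl bounds for Hecke triangle groups. The expected size of the gap is given by the following statement, made by Jakobson--Naud \cite{jn} for surfaces without cusps.

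\begin{conj}[Jakobson--Naud, extended to cusps]
If $X$ is a nonelementary geometrically finite hyperbolic surface of infinite area, then $\beta(X)=(1-\delta)/2$.
\end{conj}

Letting $\delta_0\to1/2$ in the Corollary, we see that \emph{the inequality $\beta(X)\ge(1-\delta)/2$ in this Conjecture implies the Lindel\"of hypothesis}, for $\zeta$ and, in the $t$ aspect, for all Dirichlet $L$-functions. As for the opposite inequality, \eqref{e:main} shows unconditionally that for each $\eps>0$ there are surfaces with $\delta$ near $1/2$ and $\beta(X)\le(1-\delta)/2+\eps$. For comparison, the general bound of \cite{jn} without cusps is $\beta(X)\le(1-\delta)/2+\delta^2$. We do not decide the Conjecture, and we prove neither a gap nor a new bound for $\zeta$. Note also that $\Tt$ has positive codimension in Teichm\"uller space.

For the modular surface, the relation between resonance free strips and the \emph{zeros} of $\zeta$ goes back to Faddeev--Pavlov \cite{fp} and rests on an exact formula for the scattering matrix. No such formula is available here, and $\zeta$ appears for a different reason: winding $n$ times around a cusp adds about $2\log|n|$ to the length of a geodesic. The same fact puts Hurwitz and Lerch zeta functions into the transfer operators of Mayer \cite{may} and of \cite{nps}, where they are used to continue the Selberg zeta function and to bound it from above.

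Our argument goes in the other direction. As in \cite{gz2,jn}, a gap gives a bound for sums of $e^{-iT\ell}$ over the lengths $\ell$ of closed geodesics. Consider geodesics which go deep into $r=m/3$ of the cusps, with consecutive winding numbers having product at least $T$. The lengths of the excursions then add up with error $\Oh(1/T)$, so these geodesics contribute essentially a product of $r$ partial sums of $\zeta$. The difficulty is that the remaining geodesics might cancel this contribution. We remove all of them, up to $\Oh(T^{-\infty})$, by integrating in $\tau$ against an oscillating weight. Taking an $r$th root then makes the polynomial loss in the first step small.

In \S\ref{s:prelim} we construct the surfaces and compute the lengths of their closed geodesics. In \S\ref{s:reduce} we reduce the Theorem to an upper bound and a lower bound for exponential sums.

In \S\S\ref{s:sums}--\ref{s:average} we prove the upper bound. Since we assume no uniformity in $\tau$, we use Baire's theorem, and so we can average only over an open set which we do not get to choose. The cusps with $3\nmid p$ are included so that the necessary deformations exist in every open set.

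In \S\ref{s:applications} we deduce the Corollary and a bound for partial sums of Hurwitz zeta functions. In \S\ref{s:low} we prove the lower bound.

\section{Preliminaries}\label{s:prelim}

The letter $C$ denotes a large constant whose value may vary. It may depend on $m$ and on fixed cutoff functions, but not on the frequency $T$ or on the closed geodesic under consideration.

\subsection{The surfaces}\label{s:surfaces}
Let $r\ge2$ and $m=3r$. Call $p\in\Z/m\Z$ \emph{principal} if $3\mid p$ and \emph{auxiliary} otherwise. Fix $x_p\in(0,1)$ for each principal $p$, and fix $d\in(0,1/4]$ such that these numbers lie in $[d,1-d]$. Let $\Tt$ be the set of
\[
\tau=\big((u_p)_{p\in\Z/m\Z},\,(x_p)_{p\text{ auxiliary}}\big),\qquad 0<u_p<d^2/100,\quad d<x_p<1-d.
\]
In the Example, $r$ is even, $x_p=1/2$ for principal $p$, and $d=1/4$.

Remove from the upper half plane the integer translates of the half discs
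\[
\{|z|<\sqrt{u_{p-1}}\},\qquad\{|z-x_p|<\sqrt{u_p}\},
\]
and let $F_p$ be the quotient of what remains by $z\mapsto z+1$. Glue the arc $\{|z|=\sqrt{u_p}\}\subset F_{p+1}$ to the arc $\{|z-x_p|=\sqrt{u_p}\}\subset F_p$ by the isometry $z\mapsto x_p-u_p/z$, and call the resulting geodesic the $p$th \emph{seam}. The half discs have disjoint closures. By Poincar\'e's polygon theorem, the glued surface $X_\tau$ is a complete, geometrically finite hyperbolic surface, with $m$ cusps and two funnels.

\subsection{Closed geodesics}
Closed geodesics are oriented and need not be primitive. The seams cut a closed geodesic $\gamma$ into $k\ge1$ arcs, indexed by $j\in\Z/k\Z$. A lift of the $j$th arc to the half plane over its piece $F_p$ runs from a half circle with center $c$ to one with center $c'\ne c$. We call $a_j=c'-c$ the $j$th \emph{letter} of $\gamma$. It lies in $\Z\setminus\{0\}$ or in $\pm x_p+\Z$, so $|a_j|\ge d$. Let $w_j$ be the parameter $u$ of the seam on which the arc ends.

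On each lift use the coordinate centered at $c$. In whichever direction a seam is crossed, the transition from the $(j+1)$st coordinate to the $j$th is
\[
g_j(z)=a_j-w_j/z,
\]
so $\gamma$ has holonomy $g_1\circ\cdots\circ g_k$. To find its length we use the following Lemma, proved in the Appendix.

\begin{lem}\label{l:E}
For $t\in\C^k$ with $\max|t_j|<1/20$, the cyclic system $\rho_j=1-t_j/\rho_{j+1}$ has a unique solution with $\max|\rho_j-1|\le1/10$. The function $E_k(t)=2\sum_j\log\rho_j$ is holomorphic, is real for real $t$, and satisfies
\[
E_k(0)=0,\qquad|E_k|\le k/4,\qquad|\D_{t_j}E_k+2|\le1/2.
\]
\end{lem}

Take $t_j=w_j/(a_ja_{j+1})$, so that $|t_j|\le1/100$. The numbers $z_j=a_j\rho_j$ satisfy $z_j=g_j(z_{j+1})$. Hence $z_1$ is a real fixed point of the holonomy, with multiplier $\prod_jw_j/z_j^2<1$, and the length of $\gamma$ is
\begin{equation}\label{e:length}
\ell_\gamma=\sum_j\log\frac{a_j^2}{w_j}+E_k(t),\qquad t_j=\frac{w_j}{a_ja_{j+1}}.
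\end{equation}

Cyclic sequences of seam crossings and letters are the cyclically reduced words of $\pi_1(X_\tau)$, viewed as the fundamental group of a cycle of $m$ infinite cyclic groups. The computation above shows that every such word is hyperbolic. So, up to rotation, these sequences are in bijection with closed geodesics. This labels the closed geodesics independently of $\tau$, and makes each $\ell_\gamma$ a function on $\Tt$.

By \eqref{e:length} we have $\ell_\gamma\ge4k$. If $\tau$ lies in a compact subset of $\Tt$, then \eqref{e:length} extends holomorphically to a complex ball about $\tau$ with radius independent of $\gamma$, on which it varies by at most $Ck$. By Cauchy's estimates,
\begin{equation}\label{e:der}
|\D_\tau^\alpha\ell_\gamma|\le C_\alpha k\le C_\alpha\ell_\gamma,\qquad|\alpha|\ge1,
\end{equation}
on compact subsets of $\Tt$.

\subsection{The dimension of the limit set}\label{s:delta}
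By \eqref{e:length}, $e^{-\ell_\gamma}\le\prod_j2w_j/a_j^2$. Summing over the initial crossing and over the letters gives, for $s>1/2$,
\begin{equation}\label{e:poincare}
\sum_\gamma e^{-s\ell_\gamma}\le2m\sum_{k\ge1}\Big((2\max_pu_p)^s\big(2d^{-2s}+4\zeta(2s)\big)\Big)^k.
\end{equation}
The abscissa of convergence of the left side is $\delta$, and $\delta>1/2$ for a nonelementary surface with a cusp (see \cite[Chapter 14]{b} and \cite{bea}). Hence $\delta\to1/2$ as $\max u_p\to0$.

At $s=1$ the right side of \eqref{e:poincare} is bounded on $\Tt$. Together with \eqref{e:der} this gives, for each compact $\mathcal K\subset\Tt$,
\begin{equation}\label{e:count}
\#\{\gamma\colon\min_{\mathcal K}\ell_\gamma\le\lambda\}\le Ce^{C\lambda},\qquad\lambda\ge0.
\end{equation}

\subsection{The Selberg zeta function}\label{s:selberg}
For $\re s>1$ let
\[
Z_\tau(s)=\prod_{\gamma\text{ primitive}}\ \prod_{n\ge0}\big(1-e^{-(s+n)\ell_\gamma}\big).
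\]
We use the factorization theorem of Borthwick--Judge--Perry \cite{bjp} (see also \cite[Chapter 10]{b}) in the following form: \emph{$Z_\tau(s)/\Gamma(s-1/2)^m$ extends to an entire function of order at most $2$, and its nonreal zeros are the nonreal numbers $s=1/2-i\sigma$ with $\sigma$ a resonance of $X_\tau$.}

If $\gamma$ is the $n_\gamma$-fold iterate of a primitive geodesic, then
\begin{equation}\label{e:D}
D_\tau(s):=\log\frac{Z_\tau(s+1)}{Z_\tau(s)}=\sum_\gamma\frac{e^{-s\ell_\gamma}}{n_\gamma},\qquad\re s>1.
\end{equation}

\section{Reduction to estimates for exponential sums}\label{s:reduce}

Fix $\kappa\in(0,1/2)$. We consider large $T$ and scales $N=(N_j)_{j\in\Z/r\Z}$ satisfying
\begin{equation}\label{e:scales}
T^\kappa\le N_j\le T^{1-\kappa},\qquad N_jN_{j+1}\ge T.
\end{equation}
For $\Phi\in C_0^\infty((0,\infty)^r)$ put
\[
\Sigma(\Phi)=\sum_b\Phi(b/N)\prod_jb_j^{-2iT},
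\]
where $b=(b_j)_{j\in\Z/r\Z}$ runs over $b_j\in x_{3j}+\Z$, and $b/N=(b_j/N_j)_j$. The main step is the following upper bound.

\begin{prop}\label{p:upper}
Let $\nu\le1$, and suppose that $\{\tau\in\Tt\colon\beta(X_\tau)>1/2-\nu\}$ is not meager. Then for every $\kappa$ and $\Phi$ there is $C$ such that
\[
|\Sigma(\Phi)|\le CT^3\prod_jN_j^{2\nu}
\]
whenever $T\ge C$ and \eqref{e:scales} holds.
\end{prop}

The lower bound concerns the one dimensional sums
\[
H_x(W,N,T)=\sum_{b\in x+\Z}W(b/N)\,b^{-2iT},\qquad W\in C_0^\infty((0,\infty)).
\]

\begin{prop}\label{p:lower}
Let $\chi$ be a primitive Dirichlet character, possibly the trivial one, and define $\mu_\chi$ by \eqref{e:mu} with $L(\cdot,\chi)$ in place of $\zeta$. There are $x,x'\in(0,1)$, $\kappa\in(0,1/2)$, $W,W'\in C_0^\infty((0,\infty))$, and a sequence of pairs $(T,N)$ with $T\to\infty$ and $T^\kappa\le N\le T^{1-\kappa}$, along which
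\[
|H_x(W,N,T)\,H_{x'}(W',T/N,T)|\ge T^{1/2+2\mu_\chi-o(1)}.
\]
If $L(\cdot,\chi)=\zeta$ we may take $x=x'=1/2$.
\end{prop}

\begin{proof}[Proof of the Theorem]
Let $r$ be even. With the notation of Proposition \ref{p:lower}, put
\[
(x_{3j},N_j,W_j)=\begin{cases}(x,N,W),&j\text{ even},\\(x',T/N,W'),&j\text{ odd},\end{cases}
\qquad\Phi(y)=\prod_jW_j(y_j).
\]
Then \eqref{e:scales} holds, $\prod_jN_j^2=T^r$, and $|\Sigma(\Phi)|\ge T^{r(1/4+\mu_\chi)-o(1)}$ along the sequence. If $\nu<1/4+\mu_\chi-3/r$, this contradicts the bound $CT^{3+r\nu}$ of Proposition \ref{p:upper}, so $\{\beta(X_\tau)>1/2-\nu\}$ is meager. Taking a union over a sequence of such $\nu$, we find that
\begin{equation}\label{e:mainchi}
\beta(X_\tau)\le1/4-\mu_\chi+9/m
\end{equation}
for a residual set of $\tau$. For the trivial character this is \eqref{e:main}.
\end{proof}

\section{Sums over closed geodesics}\label{s:sums}

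In this section and the next we assume the hypothesis of Proposition \ref{p:upper}. Fix $f\in C_0^\infty(\R)$ with $\sum_{n\in\Z}f(\cdot-n)=1$, and put
\[
S_\tau(T,\lambda)=\sum_\gamma\frac1{n_\gamma}f(\ell_\gamma-\lambda)e^{-iT\ell_\gamma}.
\]

\begin{lem}\label{l:baire}
There are a nonempty open set $U\subset\Tt$ and a constant $C$ such that, for all $\tau\in U$,
\begin{equation}\label{e:S}
|S_\tau(T,\lambda)|\le CT^3e^{\nu\lambda},\qquad T\ge C,\quad0\le\lambda\le3r\log T.
\end{equation}
\end{lem}

\begin{proof}
First fix $\tau$ with $\beta(X_\tau)>1/2-\nu$, and let constants depend on it. By \S\ref{s:selberg} there is $\nu'<\nu$ such that $Z_\tau$ has no zeros or poles in $\{\re s>\nu',\ \im s>C\}$, and $\log|Z_\tau(s)|\le C|s|^3$ on the part of this region in any vertical strip. Also $\log Z_\tau$ is bounded for $\re s\ge2$. The Borel--Carath\'eodory inequality, on discs centered on the line $\re s=2$, now gives
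\[
|D_\tau(s)|\le C|s|^3,\qquad\nu\le\re s\le2,\quad\im s\ge C.
\]
The function $\tilde f(s)=\int f(y)e^{sy}dy$ is entire and decays rapidly in vertical strips. By \eqref{e:D},
\[
S_\tau(T,\lambda)=\frac1{2\pi i}\int_{\re s=2}\tilde f(s)e^{s\lambda}D_\tau(s+iT)\,ds.
\]
Move the part of the contour with $|\im s|\le T/2$ to $\re s=\nu$. The new vertical segment contributes $\Oh(T^3e^{\nu\lambda})$. The rest of the contour contributes $\Oh(T^{-\infty})e^{2\lambda}=\Oh(T^{-\infty})$. So \eqref{e:S} holds for this $\tau$, with some $C$.

By \eqref{e:count}, $S_\tau(T,\lambda)$ is continuous in $\tau$. For each positive integer $C$, the set of $\tau$ satisfying \eqref{e:S} is therefore closed in $\Tt$. The union of these sets is not meager, so one of them has an interior point.
\end{proof}

\section{Averaging over the parameters}\label{s:average}

\subsection{The model geodesics}
For $j\in\Z/r\Z$ and integers $n_j,n_j'$ to be chosen, put
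\[
A_j=n_j+x_{3j+1},\qquad B_j=n_j'+x_{3j+2}.
\]
For $b_j\in x_{3j}+\Z$, let $\gamma_b$ be the geodesic which passes once through $F_0,F_1,\dots,F_{m-1}$ in this order, with letters $b_j,A_j,B_j$ in $F_{3j},F_{3j+1},F_{3j+2}$. It is primitive. Write $\ell_b$ for its length.

The three transitions starting at $F_{3j}$ compose to
\begin{equation}\label{e:mobius}
b_j-\cfrac{u_{3j}}{A_j-\cfrac{u_{3j+1}}{B_j-u_{3j+2}/z}}=b_j+h_j^+-\frac{v_j}{z+h_j^-},
\end{equation}
where (see the Appendix)
\[
h_j^+=\frac{-u_{3j}}{A_j-u_{3j+1}/B_j},\qquad h_j^-=\frac{-u_{3j+2}}{B_j-u_{3j+1}/A_j},\qquad v_j=\frac{u_{3j}u_{3j+1}u_{3j+2}}{(A_jB_j-u_{3j+1})^2}.
\]
Put
\[
h_j=h_j^++h_{j-1}^-,\qquad\ell_*=-\sum_j\log v_j.
\]
The holonomy of $\gamma_b$ is conjugate to the composition of the $r$ maps $z\mapsto b_j+h_j-v_j/z$. When all the $b_j$ are large, the argument which gave \eqref{e:length} gives
\begin{equation}\label{e:lb}
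\ell_b-\ell_*=2\sum_j\log(b_j+h_j)+E_r(t'),\qquad t'_j=\frac{v_j}{(b_j+h_j)(b_{j+1}+h_{j+1})}.
\end{equation}
To recover $\Sigma(\Phi)$ we need the shifts $h_j$ to vanish at some point of $U$. To localize $b$ we need to vary them near that point.

\begin{lem}\label{l:tune}
The integers $n_j,n_j'$ can be chosen so that $h=(h_j)_j$ vanishes at some $\tau^0\in U$. If $\eta$ denotes the components of $\tau$ other than the $u_{3j}$, then $(h,\eta)$ are smooth coordinates on $\Tt$.
\end{lem}

\begin{proof}
For fixed $\eta$, the function $h_j$ is affine in $u_{3j}$ with nonzero slope, and it does not involve $u_{3j'}$ for $j'\ne j$. This gives the second statement. The equation $h_j=0$ reads
\begin{equation}\label{e:tune}
u_{3j}=-u_{3j-1}\,\frac{A_j-u_{3j+1}/B_j}{B_{j-1}-u_{3j-2}/A_{j-1}},
\end{equation}
and its right side depends only on $\eta$. Take any point of $U$, with components $u_p^*$ and $\eta^*$, and for large $R$ put $n_j=\lfloor Ru^*_{3j}\rfloor$ and $n'_j=-\lfloor Ru^*_{3j+2}\rfloor$. At $\eta=\eta^*$, the right side of \eqref{e:tune} tends to $u^*_{3j}$ as $R\to\infty$. So the solution lies in $U$ when $R$ is large.
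\end{proof}

We fix these integers. We also fix $\psi_1(h),\psi_2(\eta)\in C_0^\infty$ such that $\psi_1=1$ near $0$, $\int\psi_2=1$, and $\mathcal K=\supp(\psi_1\psi_2)$ is contained in $U$.

\subsection{The weight}\label{s:weight}
Let $\Phi$ range over a bounded subset $\mathcal B$ of $C_0^\infty((0,\infty)^r)$. That is, all derivatives of $\Phi$ are uniformly bounded, and $\supp\Phi\subset[1/R_0,R_0]^r$ for a fixed $R_0>1$. The estimates below are uniform in $\Phi\in\mathcal B$, in large $T$, and in $N$ satisfying \eqref{e:scales}. Put
\[
K_j=T/N_j\in[T^\kappa,T^{1-\kappa}],\qquad\lambda=2\sum_j\log N_j\in[r\log T,\,2r\log T].
\]

Let $Q=[1/(5R_0),5R_0]^r$. For $y\in Q$ define $G(y,h,\eta)=TE_r(t')$, with $t'$ as in \eqref{e:lb} and $b_j=N_jy_j$. Since $E_r(0)=0$ and $N_jN_{j+1}\ge T$, the function $G$ is bounded, together with all its derivatives, on a neighborhood of $Q\times\mathcal K$. For $\omega\in(0,\infty)^r$ put
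\[
\varphi(\omega,\eta)=\Phi(y)e^{iG(y,0,\eta)},\qquad y_j=2/\omega_j,
\]
and extend $\varphi$ by zero. Its inverse Fourier transform $\check\varphi(\vartheta,\eta)$ in $\omega$ is Schwartz in $\vartheta$, uniformly in all parameters and together with its $\eta$ derivatives. Our weight is
\begin{equation}\label{e:Psi}
\begin{split}
\Psi(h,\eta)&=\psi_1(h)\psi_2(\eta)\,\frac1{(2\pi)^r}\int e^{ih\cdot\xi}\varphi(\xi/K,\eta)\,d\xi\\
&=\psi_1(h)\psi_2(\eta)\,\check\varphi(Kh,\eta)\prod_jK_j,
\end{split}
\end{equation}
where $\xi/K$ and $Kh$ are taken componentwise. It satisfies
\begin{equation}\label{e:Psibound}
\int|\Psi|\,dh\,d\eta\le C,\qquad|\D^\alpha\Psi|\le C_\alpha T^{r+(1-\kappa)|\alpha|}.
\end{equation}

By \eqref{e:lb}, $\ell_b-\lambda$ is bounded on $\mathcal K$ when $b/N\in Q$. Fix $n_0$ so large that $f_1=\sum_{|n|\le n_0}f(\cdot-n)$ equals $1$ at all these values. For each closed geodesic put
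\[
I(\gamma)=\int\Psi\,f_1(\ell_\gamma-\lambda)\,e^{-iT(\ell_\gamma-\ell_*)}\,dh\,d\eta.
\]
Lemma \ref{l:baire} and the first bound in \eqref{e:Psibound} give
\begin{equation}\label{e:total}
\Big|\sum_\gamma I(\gamma)/n_\gamma\Big|\le CT^3e^{\nu\lambda}.
\end{equation}
By \eqref{e:count}, at most $T^C$ terms of this sum are nonzero. We may therefore discard all terms which are uniformly $\Oh(T^{-\infty})$.

\subsection{The other geodesics}

\begin{lem}\label{l:others}
If neither $\gamma$ nor its reverse is one of the $\gamma_b$, then $I(\gamma)=\Oh(T^{-\infty})$.
\end{lem}

\begin{proof}
We claim that, for one of the original coordinates $u_p$, $x_p$ on $\Tt$, the corresponding partial derivative satisfies
\begin{equation}\label{e:nonstat}
|\D(\ell_\gamma-\ell_*)|\ge1/C\quad\text{on }\mathcal K.
\end{equation}
Suppose this is known. We may assume $\ell_\gamma\le C\log T$ on $\mathcal K$, since otherwise $I(\gamma)=0$ by \eqref{e:der}. Then all derivatives of $\ell_\gamma$ are $\Oh(\log T)$. Change back to the original coordinates and integrate by parts $M$ times in the direction of \eqref{e:nonstat}. By \eqref{e:Psibound}, this gives $|I(\gamma)|\le C_MT^{r-\kappa M}(\log T)^{M}$, which proves the Lemma.

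To prove the claim, let $k_p$ be the number of times $\gamma$ crosses the $p$th seam. By \eqref{e:length}, $-u_p\D_{u_p}\ell_\gamma$ is a sum of $k_p$ terms $1-t_j\D_{t_j}E_k$. By Lemma \ref{l:E}, each of them is within $1/40$ of $1$. On the other hand, $-u_p\D_{u_p}\ell_*$ equals $1$ unless $p=3j+1$, in which case it equals $(A_jB_j+u_p)/(A_jB_j-u_p)$. This too is within $1/40$ of $1$. So \eqref{e:nonstat} holds for $\D_{u_p}$ if $k_p\ne1$.

Now suppose $k_p=1$ for all $p$. Then $\gamma$ goes once around the cycle of pieces. Reversing it if necessary, which does not change $\ell_\gamma$, we may assume that it has one letter $a_p\in x_p+\Z$ in each $F_p$. Since $\gamma$ is not a $\gamma_b$, there is $j$ with $a_{3j+1}\ne A_j$ or $a_{3j+2}\ne B_j$. The two cases are symmetric, so suppose that $p=3j+1$ and that $a_p-A_j$ is a nonzero integer. By \eqref{e:length} and Lemma \ref{l:E},
\[
\D_{x_p}\ell_\gamma=\frac{2+\theta}{a_p},\qquad|\theta|\le\frac52\big(|t_{p-1}|+|t_p|\big)\le\frac d{20|a_p|}\le\frac1{20}.
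\]
Putting $\theta_1=-a_p\theta/(2+\theta)$ and $\theta_2=-u_p/B_j$, we obtain
\[
\D_{x_p}(\ell_\gamma-\ell_*)=\frac2{a_p+\theta_1}-\frac2{A_j+\theta_2},\qquad|\theta_1|,|\theta_2|\le1/100.
\]
Since $|a_p-A_j|\ge1$ and $|A_j|\le C$, this gives \eqref{e:nonstat} for $\D_{x_p}$.
\end{proof}

\subsection{The contribution of the model geodesics}
Write $y=b/N$, and let $Q'=[1/(4R_0),4R_0]^r$, so that $\supp\Phi\subset Q'\subset Q$.

\begin{lem}\label{l:off}
If $y\notin Q'$, then $I(\gamma_b)=\Oh(T^{-\infty})$.
\end{lem}

\begin{proof}
Choose $j$ with $y_j\notin[1/(4R_0),4R_0]$. Some components of $b$ may be small, so we use \eqref{e:length} rather than \eqref{e:lb}. Varying $h_j$ alone means varying $u_{3j}$ alone. The terms $-\log u_{3j}$ in $\ell_b$ and $\ell_*$ cancel, so $\ell_b-\ell_*$ depends on $h_j$ only through the argument $t_{3j}=u_{3j}/(b_jA_j)$ of $E_m$. This argument is affine in $h_j$, with slope $-(1-t_{3j+1})/b_j$. Lemma \ref{l:E} and Cauchy's estimates give
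\begin{equation}\label{e:hder}
1\le b_j\,\D_{h_j}(\ell_b-\ell_*)\le3,\qquad|\D_{h_j}^n(\ell_b-\ell_*)|\le C_n/|b_j|,\quad n\ge1.
\end{equation}

Insert the first formula of \eqref{e:Psi} into $I(\gamma_b)$, and fix all variables except $h_j$. The phase is $\xi_jh_j-T(\ell_b-\ell_*)$, with $2K_j/R_0\le\xi_j\le2K_jR_0$. The amplitude $\psi_1f_1(\ell_b-\lambda)$ has bounded derivatives, by \eqref{e:der} with $k=m$. By \eqref{e:hder}, $T\D_{h_j}(\ell_b-\ell_*)$ lies between $K_j/y_j$ and $3K_j/y_j$. It is thus negative, or at most $\xi_j/2$, or at least $2\xi_j$.

Hence the derivative of the phase has modulus at least $(K_j+T/|b_j|)/C$, while its higher derivatives are $\Oh(T/|b_j|)$. Integration by parts shows that the $h_j$ integral is $\Oh(K_j^{-\infty})=\Oh(T^{-\infty})$. The other variables range over a set of measure $\Oh(T^r)$.
\end{proof}

\begin{lem}\label{l:on}
There is a smooth function $\Phi_1$ on $Q$, with all derivatives uniformly bounded, such that for $y\in Q$,
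\[
I(\gamma_b)=\big(\Phi(y)+T^{-\kappa}\Phi_1(y)\big)\prod_jb_j^{-2iT}.
\]
\end{lem}

\begin{proof}
Here $f_1(\ell_b-\lambda)=1$ on $\mathcal K$. Substitute $h_j=\vartheta_j/K_j$, so that $h_j/b_j=\vartheta_j/(Ty_j)$. By \eqref{e:lb},
\[
T(\ell_b-\ell_*)=2T\sum_j\log b_j+\vartheta\cdot\omega+G(y,0,\eta)+\varrho,\qquad\omega_j=2/y_j,
\]
where
\[
\varrho=2T\sum_j\Big[\log\Big(1+\frac{\vartheta_j}{Ty_j}\Big)-\frac{\vartheta_j}{Ty_j}\Big]+G(y,\vartheta/K,\eta)-G(y,0,\eta).
\]
This makes sense for all real $y\in Q$. On the support of $\psi_1(\vartheta/K)$ we have $|\vartheta_j/(Ty_j)|\le C/N_j\le1/2$, and hence
\[
|\D_y^\alpha\varrho|\le C_\alpha\big(T^{-1}|\vartheta|^2+T^{-\kappa}|\vartheta|\big).
\]
Also $|1-\psi_1(\vartheta/K)|\le CT^{-\kappa}|\vartheta|$. Since $\varrho$ is real, it follows that
\[
\big|\D_y^\alpha\big(\psi_1(\vartheta/K)e^{-i\varrho}-1\big)\big|\le C_\alpha T^{-\kappa}(1+|\vartheta|)^{2|\alpha|+2},\qquad\vartheta\in\R^r.
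\]
Now
\[
I(\gamma_b)\prod_jb_j^{2iT}=\int\psi_2(\eta)e^{-iG(y,0,\eta)}\int\check\varphi(\vartheta,\eta)e^{-i\vartheta\cdot\omega}\,\psi_1(\vartheta/K)e^{-i\varrho}\,d\vartheta\,d\eta.
\]
As $\check\varphi$ is Schwartz, replacing $\psi_1(\vartheta/K)e^{-i\varrho}$ by $1$ changes the right side by a function which is $\Oh(T^{-\kappa})$ together with all its $y$ derivatives. After this replacement the inner integral is $\varphi(\omega,\eta)$, and the right side becomes $\Phi(y)\int\psi_2=\Phi(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Take $\Theta\in C_0^\infty(\R^r)$ supported in $Q$ and equal to $1$ on $Q'$. Each $\gamma_b$ and its reverse contribute equally to \eqref{e:total}. By Lemmas \ref{l:others}, \ref{l:off} and \ref{l:on},
\[
\begin{split}
\sum_\gamma\frac{I(\gamma)}{n_\gamma}&=2\sum_b\Theta(b/N)I(\gamma_b)+\Oh(T^{-\infty})\\
&=2\Sigma(\Phi)+2T^{-\kappa}\Sigma(\Theta\Phi_1)+\Oh(T^{-\infty}).
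\end{split}
\]
The functions $\Theta\Phi_1$ lie in a bounded subset $\mathcal B'$ of $C_0^\infty((0,\infty)^r)$ which is independent of $T$ and $N$. So \eqref{e:total} gives
\[
\sup_{\mathcal B}|\Sigma|\le CT^3e^{\nu\lambda}+T^{-\kappa}\sup_{\mathcal B'}|\Sigma|.
\]
Since $\mathcal B$ was an arbitrary bounded set, we may apply this $M$ times and then use the trivial bound $|\Sigma|\le CT^r$. For $M$ large enough that $r-\kappa M\le-2r|\nu|$, we obtain $|\Sigma(\Phi)|\le CT^3e^{\nu\lambda}$. Finally, $e^{\nu\lambda}=\prod_jN_j^{2\nu}$.
\end{proof}

\section{Applications}\label{s:applications}

In this section we assume the hypothesis of the Corollary. By \S\ref{s:delta}, for any $r$ and any principal $x_p$, we then have $\beta(X_\tau)\ge\beta_0$ on the nonempty open subset of $\Tt$ where $\max u_p$ is small enough.

\subsection{Subconvexity and the Lindel\"of hypothesis}
Let $\chi$ be primitive. The open set above meets the residual set on which \eqref{e:mainchi} holds, so
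\[
\mu_\chi\le1/4-\beta_0+9/m
\]
for every positive multiple $m$ of $6$. Letting $m\to\infty$ proves the Corollary for primitive $\chi$ and $t\to+\infty$. For $t\to-\infty$ replace $\chi$ by $\bar\chi$. The $L$-function of an imprimitive character is that of a primitive one times finitely many factors which are bounded on the critical line. This completes the proof of the Corollary.

If $\beta(X)\ge(1-\delta)/2$ for all $X$ with $\delta$ near $1/2$, we may take $\beta_0=(1-\delta_0)/2$. Letting $\delta_0\to1/2$ gives $\mu_\chi=0$. If this inequality is known only for the surfaces of the Example with a single value of $m$, the same argument gives $\mu\le9/m$.

\subsection{Hurwitz sums}
The principal $x_p$ need not be rational. For all $x\in(0,1)$, $W\in C_0^\infty((0,\infty))$, $\kappa\in(0,1/2)$ and $\eps\in(0,1)$, there is $C$ such that
\[
|H_x(W,N,T)|\le CN^{1-2\beta_0+\eps},\qquad T^{1/2}\le N\le T^{1-\kappa},\quad T\ge C.
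\]
Indeed, we may assume $\beta_0\ge0$. Apply Proposition \ref{p:upper} with $x_{3j}=x$, $N_j=N$, $\Phi(y)=\prod_jW(y_j)$ and $\nu=1/2-\beta_0+\eps/4$. Since $T^3\le N^6$, this gives $|H_x(W,N,T)|^r\le CN^{6+2\nu r}$, and it suffices to take $r\ge12/\eps$. The Conjecture thus implies square root cancellation in these sums, up to $N^\eps$, for every $x$.

\section{Lower bounds}\label{s:low}

In this section we prove Proposition \ref{p:lower}. The argument is a variant of the usual proof of the approximate functional equation.

If $\chi$ is nontrivial, let $q$ be its modulus and put $Y(s)=L(s,\chi)$. If $\chi$ is trivial, put $q=4$ and
\[
Y(s)=(1-2^{-s})(1-2^{1-s})\zeta(s)=\sum_{n\text{ odd}}n^{-s}-2\sum_{n\equiv2\ (4)}n^{-s}.
\]
In the second case $Y(s)=-2^{-s}|2^s-1|^2\zeta(s)$ on the critical line, so $|Y|$ and $|\zeta|$ are comparable there.

In both cases $Y(s)=\sum c_nn^{-s}$, where $c_n$ is $q$-periodic with mean zero. So $Y$ is entire and polynomially bounded in vertical strips, and its growth exponent on the critical line is $\mu_\chi\le1/4$. The support of $c_n$ is a disjoint union of finitely many progressions $e(x+\Z)$, with $e>0$ and $x\in(0,1)$, on each of which $c_n$ is constant. For trivial $\chi$ these are $2(1/2+\Z)$ and $4(1/2+\Z)$. The functional equation \cite[Chapter 4]{ik} and Stirling's formula give
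\begin{equation}\label{e:fe}
\overline{Y(1/2+it)}=e^{i\theta(t)}Y(1/2+it),\qquad\theta'(t)=\log\frac{qt}{2\pi}+\Oh(1/t),\quad t\to+\infty,
\end{equation}
with $\theta$ real.

Take a real $V\in C_0^\infty((1/2,2))$ with $V(y)=V(1/y)$ and $\sum_{k\in\Z}V(2^{-k}y)=1$ for $y>0$. Then $V(y)=\int w(v)y^{-iv}dv$ with $w$ real and Schwartz. By Mellin inversion and a shift of contour,
\[
Y_N(t):=\sum_nc_nV(n/N)n^{-1/2-it}=\int w(v)N^{iv}\,Y(1/2+it+iv)\,dv.
\]
Take complex conjugates and apply \eqref{e:fe}. For $|v|\le t/2$ we have
\[
\theta(t+v)=\theta(t)+v\log\frac{qt}{2\pi}+\Oh\big((|v|+v^2)/t\big),
\]
while $|v|>t/2$ contributes $\Oh(t^{-\infty})$. Hence, uniformly in $N>0$,
\begin{equation}\label{e:dual}
|Y_{N^*}(t)|=|Y_N(t)|+\Oh(t^{-1/2}),\qquad N^*=\frac{qt}{2\pi N}.
\end{equation}

We claim that there are $\kappa\in(0,1/2)$ and a sequence of pairs $(t,N)$, with $t\to\infty$, along which
\begin{equation}\label{e:both}
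|Y_N(t)|,\,|Y_{N^*}(t)|\ge t^{\mu_\chi-o(1)},\qquad N,\,N^*\ge t^{2\kappa}.
\end{equation}

Suppose first that $\mu_\chi>0$. The partial sums of $c_n$ are bounded, so summation by parts gives
\[
Y(1/2+it)=\sum_{1\le2^k\le t^3}Y_{2^k}(t)+\Oh(t^{-1/2}).
\]
Choose $t\to\infty$ with $|Y(1/2+it)|\ge t^{\mu_\chi-o(1)}$. There are $\Oh(\log t)$ terms, so $|Y_N(t)|\ge t^{\mu_\chi-o(1)}$ for some $N$. By \eqref{e:dual} the same holds for $N^*$. The trivial bound $|Y_N|\le CN^{1/2}$ then gives $N,N^*\ge t^{2\mu_\chi-o(1)}$, so \eqref{e:both} holds with $\kappa=\mu_\chi/2$.

Suppose next that $\mu_\chi=0$. For large $N$, the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{ik} gives
\[
\int_{N^2}^{2N^2}|Y_N(t)|^2dt=\big(N^2+\Oh(N)\big)\sum_n\frac{|c_n|^2V(n/N)^2}n\ge N^2/C.
\]
So $|Y_N(t)|\ge1/C$ for some $t\in[N^2,2N^2]$. With \eqref{e:dual} this gives \eqref{e:both} for $\kappa=1/5$.

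Finally put $T=t/2$, so that $N^*=(q/\pi)T/N$ and $T^\kappa\le N\le T^{1-\kappa}$ for large $T$. Let $V_1(y)=y^{-1/2}V(y)$. The progression $e(x+\Z)$ contributes to $Y_N(t)$ a term whose modulus is a constant times
\[
N^{-1/2}|H_x(V_1(e\,\cdot),N,T)|.
\]
It contributes to $Y_{N^*}(t)$ a term whose modulus is a constant times
\[
(T/N)^{-1/2}|H_x(V_1(\pi e\,\cdot/q),T/N,T)|.
\]
In each sum choose the progression with the largest contribution, and pass to a subsequence along which the two choices are constant. Proposition \ref{p:lower} now follows from \eqref{e:both}. \qed

\section*{Appendix. Two computations with continued fractions}

\begin{proof}[Proof of Lemma \ref{l:E}]
The map $(\rho_j)\mapsto(1-t_j/\rho_{j+1})$ sends $\{\max|\rho_j-1|\le1/10\}$ into $\{\max|\rho_j-1|\le1/18\}$, and it is a contraction in the maximum norm. It therefore has a unique fixed point. This is holomorphic in $t$, real for real $t$, and equal to $(1,\dots,1)$ at $t=0$. Moreover $|E_k|\le2k\log(18/17)\le k/4$.

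Differentiating the system gives
\[
\D_{t_j}\rho=-\rho_{j+1}^{-1}e_j+J\,\D_{t_j}\rho,\qquad(J\xi)_n=t_n\rho_{n+1}^{-2}\xi_{n+1},
\]
where $e_j$ is the $j$th basis vector. The norm of $J$ on $\ell^1(\Z/k\Z)$ is at most $(18/17)^2/20<1/17$. Summing the Neumann series, we find
\[
\Big|\D_{t_j}E_k+\frac2{\rho_j\rho_{j+1}}\Big|\le\frac2{16}\Big(\frac{18}{17}\Big)^2<\frac14,\qquad\Big|\frac2{\rho_j\rho_{j+1}}-2\Big|\le2\Big(\frac{18}{17}\Big)^2-2<\frac14.\qedhere
\]
\end{proof}

To check \eqref{e:mobius}, write $u,w,u'$ for $u_{3j},u_{3j+1},u_{3j+2}$, drop the index $j$, and put $P=AB-w$. Then
\[
\frac{-u}{A-w/(B-u'/z)}=\frac{-u(Bz-u')}{Pz-Au'}=-\frac{uB}P-\frac{uwu'/P^2}{z-Au'/P}.
\]
Since $h^+=-uB/P$, $h^-=-Au'/P$ and $v=uwu'/P^2$, this is \eqref{e:mobius}.

\end{document}
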